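\documentclass{article}
\usepackage{a4wide,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\aut}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\grid}{\mathbb{G}}
\newcommand{\cost}{\mathbf{c}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\IASC}{\mathsf{IASC}}
\newcommand{\SASC}{\mathsf{SASC}}
\newcommand{\avg}{\mathsf{avg}}
\newcommand{\avginf}{\mathsf{avgInf}}
\newcommand{\avgsup}{\mathsf{avgSup}}
\newcommand{\tot}{\mathsf{sum}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Paragraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\problem}[2]{\smallskip\noindent$\blacktriangleright$ \textbf{#1}: #2\par\smallskip}

\title{The Exact Complexity of Average Stack Cost}
\author{Claude}
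\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the average stack cost problem (ASC), the stack symbols of a B\"uchi pushdown automaton have prices, and one looks for an accepting run on which the total price of the stack stays, on average, below a threshold. Michaliszyn and Otop solved ASC in polynomial time for non-negative prices, with the prices and the threshold written in unary. We determine the complexity without these assumptions. For integer prices of any sign written in binary, ASC is $\PSPACE$-complete. It is hard already for two stack symbols, and also for the fixed threshold $1$. Nevertheless, for non-negative binary prices the optimal average admits a fully polynomial-time approximation scheme, and for unary prices of any sign it can be computed exactly in polynomial time.
\end{abstract}

\section{Introduction}

Weighted pushdown systems (WPSs) model recursive programs together with the resources they consume~\cite{RSJM05,CV12}. Their weights sit on transitions, so they cannot charge a program for what it keeps on its stack. To express such charges, Michaliszyn and Otop~\cite{MO17} gave a price to each stack symbol and studied the long-run average of the total price of the stack. They proved that the resulting \emph{average stack cost problem} (ASC) is solvable in polynomial time, provided that the prices are non-negative and that both the prices and the threshold are written in unary.

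Consider a server whose procedures allocate a buffer on entry and release it on return. If the price of a stack symbol is the size of its buffer, then the average stack cost is the average memory footprint. Buffer sizes range from bytes to gigabytes, so the natural encoding is binary. On such inputs the algorithm of~\cite{MO17}, which keeps the stack cost in the control state, takes exponential time. One could hope that this is avoidable, since one-player mean-payoff games on WPSs~\cite{CV12} and one-player average-energy games on finite graphs~\cite{BMRLL18} are solvable in polynomial time with binary weights.

We show that ASC with binary prices has no polynomial-time algorithm unless $\mathsf{P}=\PSPACE$, that polynomial space suffices, and that polynomial time is regained if an arbitrarily small error is allowed.

\Paragraph{Contributions} The following results hold both for the limit inferior and for the limit superior of partial averages. They are stated precisely in Theorems~\ref{t:complete} and~\ref{t:upper}.
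\begin{itemize}
\item ASC with arbitrary integer prices in binary is $\PSPACE$-complete. Hardness holds for two stack symbols, whereas the case of one symbol is polynomial. It also holds for non-negative prices and the threshold $1$.
\item For non-negative binary prices, the optimal average can be approximated within a factor $1+\varepsilon$ in time polynomial in the input and $1/\varepsilon$. For prices of any sign there is an additive analogue.
\item For unary prices of any sign, the optimal average can be computed exactly in polynomial time. Thus two of the three assumptions of~\cite{MO17} can be dropped, and the third, unary prices, cannot be dropped unless $\mathsf{P}=\PSPACE$.
\end{itemize}

\Paragraph{Overview}
Section~\ref{s:prelim} fixes the notation and states the results. Section~\ref{s:reduction} reduces ASC to finding the least average of a finite word generated by a \emph{shift grammar}, whose rules may add a constant to all letters of a subword. In Section~\ref{s:least} we show that this average has a witness of singly exponential size, although bounding the stack height would only give a doubly exponential one. All our algorithms rest on this fact. Section~\ref{s:lower} proves the lower bounds.

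\Paragraph{Related work}
The closest work is~\cite{MO17}, and we know of no later improvement of its bounds. Lemma~\ref{l:omega} extends its analysis of languages $U^\omega$ to unbounded letter costs, and Lemma~\ref{l:pseudo} reuses its idea of contracting expensive stacks. Configuration-dependent costs have also been studied for one-counter games~\cite{BHMRZ17} and vector addition systems~\cite{CHO19}. One-player average-energy games are $\mathsf{NP}$-hard under a lower bound on the energy, and $\PSPACE$-complete under two bounds~\cite{BMRLL18}. Those results rely on constraining a counter with binary updates, whereas the transitions of a pushdown automaton do not depend on the prices.

We borrow reweighting by shortest-path potentials from Johnson~\cite{Joh77}, balanced decompositions of trees from Brent and Ruzzo~\cite{Bre74,Ruz80} (see also~\cite{GL}), and rounding to a geometric grid from multi-objective optimisation~\cite{PY00}. In the lower bound, the recurrence for periodic functions is a relative of Yarotsky's sawtooth expansion of the square~\cite{Yar17}. Quadratic penalties that enforce an exact target appear in~\cite{PSB22}.

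\section{Preliminaries}\label{s:prelim}

\Paragraph{Words}
For a finite word $w$ over $\Z$, we write $|w|$ for its length, $\tot(w)$ for the sum of its letters, and $\avg(w)=\tot(w)/|w|$. The \emph{excess} of $w$ over $\lambda$ is $\ex_\lambda(w)=\tot(w)-\lambda|w|$. The word $w+d$ is obtained by adding $d$ to every letter. For an infinite word $w$, the limit inferior and limit superior of the averages of its prefixes are $\avginf(w)$ and $\avgsup(w)$.

\Paragraph{Automata}
A \emph{B\"uchi pushdown automaton} ($\omega$-PDA) $\aut$ has a finite set of states $Q$, initial states $Q_0$, accepting states $Q_F$, a stack alphabet $\Gamma$, a bottom marker $\bot$, and finitely many transitions $(p,x)\to(q,y)$. Such a transition changes the state from $p$ to $q$ and replaces the top symbol $x$ by the word $y$, whose top is on the right. We require $y\in\Gamma^*$ if $x\in\Gamma$, and $y\in\bot\Gamma^*$ if $x=\bot$. Input letters play no role and are omitted. A \emph{run} is an infinite sequence of consecutive configurations that starts in $Q_0\times\{\bot\}$. It is \emph{accepting} if $Q_F$ occurs in it infinitely often. By $|\aut|$ we denote the length of the description of $\aut$.

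\subsection{Basic problems}

A \emph{stack pricing} is a function $\cost\colon\Gamma\to\Z$. We put $\cost(\bot)=0$ and $\|\cost\|=\max(1,\max_x|\cost(x)|)$. The cost of a stack word is the sum of the prices of its symbols. The \emph{cost word} $\cost(\pi)$ of a run $\pi$ lists the costs of its successive stacks. Let
\[
\IASC(\pi)=\avginf(\cost(\pi)),\qquad \SASC(\pi)=\avgsup(\cost(\pi)).
\]
The infima of these values over accepting runs are $\IASC(\aut,\cost)$ and $\SASC(\aut,\cost)$, where $\inf\emptyset=+\infty$.

\problem{The $\mathtt{IASC}$ problem}{given $\aut$, $\cost$, ${\bowtie}\in\{<,\leq\}$ and $\lambda\in\Q$, does some accepting run $\pi$ satisfy $\IASC(\pi)\bowtie\lambda$?}
\problem{The $\mathtt{SASC}$ problem}{the same question for $\SASC(\pi)$.}

All numbers are written in binary. Our main results are the following.

\begin{theorem}\label{t:complete}
The $\mathtt{IASC}$ and $\mathtt{SASC}$ problems are $\PSPACE$-complete, for either choice of $\bowtie$. They remain hard when all states are accepting and, in addition, either one of the following restrictions is imposed:
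\begin{enumerate}
\item[(a)] there are two stack symbols, both of positive price;
\item[(b)] all prices are non-negative and $\lambda=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:upper}
Let $v$ be $\IASC(\aut,\cost)$ or $\SASC(\aut,\cost)$. One can decide in polynomial time whether $v$ is $-\infty$, finite, or $+\infty$. If $v$ is finite, then:
\begin{enumerate}
\item[(1)] $v$ is attained by an accepting run, is a rational number of polynomial bit length, and can be computed in polynomial space;
\item[(2)] for $0<\varepsilon\leq1$, in time polynomial in $|\aut|$, $\log\|\cost\|$ and $1/\varepsilon$ one can compute $v'$ with $v\leq v'\leq v+\varepsilon\|\cost\|$, which also satisfies $v'\leq(1+\varepsilon)v$ if all prices are non-negative;
\item[(3)] $v$ can be computed in time polynomial in $|\aut|$ and $\|\cost\|$.
\end{enumerate}
\end{theorem}

\noindent\emph{Remark.} If all non-zero prices have the same absolute value, then scaling and (3) give polynomial time. So the two symbols in Theorem~\ref{t:complete}(a) cannot be reduced to one, unless $\mathsf{P}=\PSPACE$. Under the same proviso, $1/\varepsilon$ in (2) cannot be replaced by $\log(1/\varepsilon)$, because by (1) polynomially many digits determine $v$.

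\begin{example}
Let $\cost(\alpha)=1$ and $\cost(\beta)=H$. Consider an automaton that repeatedly pushes $\beta$, pops it, pushes any number $k$ of symbols $\alpha$ one by one, and pops them. Such a round has average cost $(H+k^2)/(2k+2)$, which is least for $k$ close to $\sqrt H$. Hence even nearly optimal runs may need stacks of exponential height.
\end{example}

\section{From Average Stack Cost to Shift Grammars}\label{s:reduction}

A \emph{shift grammar} $G$ has finitely many non-terminals, a start symbol $S$, and finitely many rules of the forms
\[
X\to a\qquad\text{and}\qquad X\to Y[d]\;Z[e],
\]
with a \emph{weight} $a\in\Z$ and \emph{shifts} $d,e\in\Z$. The languages $\lang(X)\subseteq\Z^+$ are the least sets such that $a\in\lang(X)$ for each rule of the first form, and $(u+d)(w+e)\in\lang(X)$ for each rule of the second form and all $u\in\lang(Y)$, $w\in\lang(Z)$. We put $\lang(G)=\lang(S)$ and define the \emph{least average}
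\[
\mu(G)=\inf\{\avg(w)\mid w\in\lang(G)\}.
\]
We write $Y$ for $Y[0]$, and $\underline a$ for a non-terminal whose only rule is $\underline a\to a$. If $Y$ is already defined, $X\to Y[d]$ abbreviates copies of the rules of $Y$ with $d$ added to their weights and shifts.

In a derivation tree, the \emph{level} of a node is the sum of the shifts on the path from the root to it. A leaf of weight $a$ at level $h$ produces the letter $a+h$. A \emph{context} from $X$ to $Y$ is a tree from $X$ in which one leaf other than the root, the \emph{hole}, is an unexpanded $Y$. Its \emph{shift} is the level of the hole, and its \emph{left part} is the word produced to the left of the hole. A context from $X$ to $X$ is a \emph{loop}, and a loop of shift $0$ is \emph{flat}. The \emph{size}, sum and average of a tree or context are the number, sum and average of its letters.

The \emph{dependency graph} has, for each rule $X\to Y[d]\,Z[e]$, an arc from $X$ to $Y$ of shift $d$ and an arc from $X$ to $Z$ of shift $e$. We call $G$ \emph{grounded} if all shifts are non-negative and every non-terminal derives a word and is reachable from $S$ along arcs of shift $0$. In that case every non-terminal occurs at level $0$ in some tree from $S$, every weight occurs as a letter in $\lang(G)$, and $\mu(G)$ is finite.

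Suppose that $\lang(G)\neq\emptyset$ and that, after useless non-terminals are removed, the dependency graph has no negative cycle. Then $G$ can be \emph{grounded} in polynomial time. Let $b(X)$ be the least shift of a path from $S$ to $X$. Replace the shift $d$ of an arc from $X$ to $Y$ by $d+b(X)-b(Y)$, and the weight $a$ of a rule for $X$ by $a+b(X)$. This preserves the word of every tree from $S$ and the shift of every loop.

This section proves the following reduction.

\begin{theorem}\label{t:reduction}
Let $v$ be $\IASC(\aut,\cost)$ or $\SASC(\aut,\cost)$. In polynomial time one can either establish that $v=-\infty$, or construct a possibly empty list of grounded grammars $G_1,\dots,G_k$ with $v=\min_i\mu(G_i)$. Their weights and shifts have absolute values at most $|\aut|^{O(1)}\|\cost\|$, and their weights are non-negative if the prices are. A finite $v$ is attained by an accepting run.
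\end{theorem}

\subsection{Infinite concatenations}

\begin{lemma}\label{l:omega}
Let $G$ be grounded and $L=\lang(G)$. Let $P_X$ be the set of non-empty left parts of flat loops from $X$, and let $\nu$ be the infimum of $\avg$ over $L\cup\bigcup_XP_X$. Then
\[
\min_{w\in L^\omega}\avgsup(w)=\mu(G),\qquad \min_{w\in L^\omega}\avginf(w)=\nu .
\]
A grammar for $P_X$ with non-negative shifts can be constructed in polynomial time.
\end{lemma}

\begin{proof}
\textbf{Limit superior.} Every concatenation of words from $L$ has average at least $\mu(G)$, which gives the lower bound. Now choose $u_j\in L$ with $\avg(u_j)\to\mu(G)$. Choose $k_j$ so large that the length of $u_{j+1}$ and the sum of the absolute values of its letters are both at most $k_j/j$. In $u_1^{k_1}u_2^{k_2}\cdots$ an incomplete copy of a word is then negligible, so the partial averages converge to $\mu(G)$.

\Paragraph{Limit inferior} If $\nu=\mu(G)$, the same word has $\avginf$ equal to $\nu$. Otherwise there are $X$ and $u_j\in P_X$ with $\avg(u_j)\to\nu$. As $X$ occurs at level $0$, the language $L$ contains words $x\,u_j^k\,y\,z_j^k\,x'$ for all $k$. Concatenate one such word for each $j$, with $k$ so large that the prefix ending with $u_j^k$ has average within $1/j$ of $\avg(u_j)$. The result has $\avginf$ at most $\nu$.

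For the lower bound, note that $\ex_\nu\geq0$ on $L$. It therefore suffices to bound $\ex_\nu$ from below on the prefixes of words from $L$. Since each non-terminal occurs at level $0$, there is an integer $K\geq1$ such that $\ex_\nu\geq-K$ on every $\lang(X)$. A subtree rooted at level $h$ thus contributes at least $h-K$ to the excess.

Take a prefix of a word from $L$ and the path from the root of its tree to the last letter of the prefix. Charge the excess of each subtree hanging to the left of this path to the edge that passes it. Edges starting at level $K$ or higher get non-negative charges. Among the other edges, at most $K$ raise the level. The rest form at most $K$ walks in the dependency graph, one for each level. Each walk splits into cycles and fewer than $n$ further arcs, where $n$ is the number of non-terminals. A cycle with its hanging subtrees is a flat loop, so its total charge is non-negative by the definition of $\nu$. This leaves at most $Kn$ edges and the last letter. Hence the prefix has excess at least $-K(Kn+1)$.

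\Paragraph{The grammar} Write $Y\leadsto Y'$ if a possibly empty path of arcs of shift $0$, all leading to left children, goes from $Y$ to $Y'$. Add to $G$ a non-terminal $\hat Y$ for every $Y$. Whenever $Y\leadsto Y_1$ and $Y_1\to Z[d]\,Y_2[0]$ is a rule, add $\hat Y\to Z[d]\,\hat Y_2$, and also $\hat Y\to Z[d]$ if $Y_2\leadsto X$. These rules list the subtrees to the left of a path of shift $0$ ending in $X$, so $\lang(\hat X)=P_X$.
\end{proof}

\subsection{Decomposition of runs}

A \emph{summary graph} is a finite directed multigraph with initial vertices and accepting edges. Each edge $e$ has a shift $d_e\in\Z$ and a label $X_e$, which is a non-terminal of a shift grammar whose non-terminals all derive words. The \emph{words of} a finite or infinite walk $e_1e_2\cdots$ are
\[
w_1\,(w_2+d_{e_1})\,(w_3+d_{e_1}+d_{e_2})\cdots,\qquad w_i\in\lang(X_{e_i}).
\]
A walk is accepting if it starts in an initial vertex and takes accepting edges infinitely often.

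\begin{lemma}\label{l:graph}
In polynomial time one can construct a summary graph such that the words of its accepting walks are exactly the cost words of accepting runs of $\aut$. Its weights and shifts have absolute values at most $|\aut|\,\|\cost\|$.
\end{lemma}

\begin{proof}
We adapt the textbook translation of pushdown automata into grammars. Let $y\in\Gamma^+$ be a single symbol or a factor of a word pushed by a transition. The non-terminal $\langle p,y,q\rangle$ generates the costs along computations from $(p,y)$ to $(q,\epsilon)$, without the last configuration. Its rules are
\begin{align*}
\langle p,x,q\rangle&\to\cost(x) &&\text{if }(p,x)\to(q,\epsilon),\\
\langle p,x,q\rangle&\to\underline{\cost(x)}\;\langle r,y,q\rangle &&\text{if }(p,x)\to(r,y)\text{ and }y\neq\epsilon,\\
\langle p,yx,q\rangle&\to\langle p,x,r\rangle[\cost(y)]\;\langle r,y,q\rangle &&\text{if }y\neq\epsilon.
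\end{align*}
We split each of these non-terminals into two copies, according to whether an accepting state occurs in one of the listed configurations.

Call a position of a run a \emph{cut} if no later stack is shorter. Position $0$ is a cut, and there are infinitely many cuts. From one cut to the next, the run takes a transition $(p,x)\to(r,yx'z)$ and then pops $z$, arriving in some state $q$ with $x'$ on top.

Accordingly, the vertices are the pairs $(p,x)$, and the initial ones are $Q_0\times\{\bot\}$. For each such transition, factorisation and state $q$, we add an edge from $(p,x)$ to $(q,x')$ of shift $\cost(y)$. If $z=\epsilon$, we require $q=r$ and use the label $\underline{\cost(x)}$. Otherwise the label has the single rule $X\to\underline{\cost(x)}\;\langle r,z,q\rangle[\cost(yx')]$, and there is one edge for each copy of $\langle r,z,q\rangle$. An edge is accepting if $p\in Q_F$ or it uses the accepting copy. Finally, delete the non-terminals with empty languages, along with the rules and edges that use them.

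The sum of the edge shifts up to a cut is the cost of the stack below the top symbol. Hence every accepting run gives an accepting walk with the same word. Conversely, the computations described by the edges of an accepting walk concatenate to an accepting run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reduction}]
Take the graph from Lemma~\ref{l:graph}. Call an accepting edge $e$ \emph{recurrent} if it is reachable from an initial vertex and lies on a cycle. Let $s_e$ be its source and $\mathcal K_e$ its strongly connected component. Shortest-path computations detect the following two cases, in which $v=-\infty$.

\Paragraph{A negative cycle in some $\mathcal K_e$} Some closed walk through $e$ then has negative shift. Repeating it with a fixed word makes the costs tend to $-\infty$.

\Paragraph{A negative cycle of the dependency graph, reachable from a label in some $\mathcal K_e$} Fix a closed walk through $e$ and through the edge with this label. Iterating a loop of negative shift $k$ times gives a word $z_k$ of this walk with $|z_k|\geq k$. Uniformly in $k$, the letters of $z_k$ are bounded from above, and for each $b\geq1$ only $O(b)$ of them exceed $-b$. Traverse the walk forever, using $z_{2^i}$ in the $i$th traversal. That traversal is shifted by $O(i)$. So for fixed $b$, the amounts by which its letters exceed $-b$ add up to $O(i^2)$. As its length is at least $2^i$, the resulting run $\pi$ has $\SASC(\pi)\leq-b$ for every $b$.

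\Paragraph{The remaining case} For a recurrent $e$, let $U_e$ be the set of words of closed walks of shift $0$ that begin with $e$. Let $b_e\in\Z\cup\{-\infty\}$ be the infimum of the shifts of walks from an initial vertex to $s_e$.

An accepting walk takes some recurrent $e$ infinitely often. The accumulated shifts at these moments form a non-decreasing sequence of integers. Suppose this sequence is unbounded. Shifts of walks in $\mathcal K_e$ and letters generated by its labels are bounded from below, so the costs tend to $+\infty$. Otherwise the sequence stabilises at some $b\geq b_e$, and the cost word has a suffix in $(U_e+b)^\omega$. Conversely, if a walk of shift $b$ leads from an initial vertex to $s_e$, then every word of $(U_e+b)^\omega$ is a suffix of the cost word of an accepting run.

To generate $U_e$, let $p(u)$ be the least shift of a walk from $s_e$ to $u$ in $\mathcal K_e$. Call an edge $f$ of $\mathcal K_e$ from $u$ to $u'$ \emph{tight} if $p(u)+d_f=p(u')$. A closed walk has shift $0$ exactly when all its edges are tight. For every tight $f$ from $u$ to $u'$, add the rules $T_f\to X_f[p(u)]\;T_{f'}$ for all tight $f'$ leaving $u'$, and also $T_f\to X_f[p(u)]$ if $u'=s_e$. Then $U_e=\lang(T_e)$ if $e$ is tight, and $U_e=\emptyset$ otherwise.

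If $U_e\neq\emptyset$ and $b_e=-\infty$ for some $e$, then $v=-\infty$. Otherwise, for every non-empty $U_e$, add $b_e$ to all weights of its grammar and ground it. By Lemma~\ref{l:omega}, these grammars form the required list for $\SASC$. For $\IASC$, we also include grounded grammars for their non-empty sets $P_X$. The same lemma shows that a finite $v$ is attained. Finally, every letter generated by a grammar on the list is the cost of some stack, so non-negative prices give non-negative weights.
\end{proof}

\section{The least average problem}\label{s:least}

We now compute and approximate $\mu=\mu(G)$. Until the proof of Theorem~\ref{t:upper}, $G$ is a grounded grammar with $n$ non-terminals whose weights and shifts lie in $[0,C]$, where $C\geq1$. Put
\[
K=n^22^nC,\qquad N=12\cdot2^nK.
\]
Every non-terminal has a \emph{small tree}, in which no path repeats a non-terminal. It has at most $2^{n-1}$ letters, each at most $nC$. So its size and sum are at most $K$, and $0\leq\mu\leq nC$. For $X\neq S$, hanging small trees on a simple path of arcs of shift $0$ gives a context from $S$ to $X$ of shift $0$ and sum at most $n2^{n-1}(n+1)C\leq K$. Filling its hole gives a tree of average at least $\mu$. Therefore
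\begin{equation}\label{e:all}
\tot(w)\geq\mu|w|-K\qquad\text{for every $X$ and every }w\in\lang(X).
\end{equation}

\subsection{The short witness property}

By~\eqref{e:all}, a long subword is never much cheaper than $\mu$ on average. Once it is raised by even one unit, it is too expensive to be useful. This is the idea of the next lemma.

\begin{lemma}\label{l:short}
Every tree from $S$ and every flat loop has average at least $\mu$. One of them has size at most $N$ and average exactly $\mu$. In particular, $\mu$ is a fraction with denominator at most $N$.
\end{lemma}

\begin{proof}
A flat loop can be iterated at level $0$ of a tree from $S$, which proves the first claim. Let $\rho\geq\mu$ be the least average among the finitely many trees from $S$ and flat loops of size at most $N$. Suppose that $\rho>\mu$, and choose $\lambda$ with $\mu<\lambda<\min(\rho,\mu+\frac12)$. Let $t$ be a tree from $S$ of least size among those with negative excess over $\lambda$.

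Consider a subtree of $t$ rooted at a node $X$ of level $h\geq1$. It produces $w+h$ for some $w\in\lang(X)$. We claim that $|w|\leq6K$. Otherwise \eqref{e:all} gives
\[
\ex_\lambda(w+h)\geq(h+\mu-\lambda)|w|-K\geq\tfrac h2|w|-K>2hK.
\]
A small tree from $X$ in the same place contributes at most $K+hK\leq2hK$. Substituting it would reduce both the excess and the size of $t$, which proves the claim.

The nodes of level $0$ are closed under taking ancestors. If no two of them on one path have the same non-terminal, then $t$ has size at most $2^n\cdot6K\leq N$, contrary to $\lambda<\rho$. Otherwise, take a deepest node of level $0$ that has a proper descendant of level $0$ with the same non-terminal. In its subtree, nodes of level $0$ have depth at most $n$, so this subtree has size at most $2^{n+1}\cdot6K=N$. The two nodes thus delimit a flat loop of size at most $N$, whose average is at least $\rho>\lambda$. Removing this loop reduces both the excess and the size of $t$, a contradiction.
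\end{proof}

\subsection{Computing and approximating the least average}

The \emph{summary} of a context consists of its two non-terminals and the triple $(\ell,s,d)$ of its size, sum and shift. The summary of a tree consists of its root non-terminal and the triple $(\ell,s,0)$. Trees and contexts are built by three operations, each of which acts on summaries.
\begin{itemize}
\item A rule $X\to a$ gives a tree with triple $(1,a,0)$.
\item A rule $X\to Y[d]\,Z[e]$ and a tree $t$ from $Y$ with triple $(\ell,s,0)$ give a context $\mathit{step}(t)$ from $X$ to $Z$ with triple $(\ell,s+d\ell,e)$. The case of a tree from $Z$ is symmetric.
\item Let $\sigma$ be a context with triple $(\ell,s,d)$. Filling its hole with a matching context $\sigma'$ with triple $(\ell',s',d')$ gives $\sigma\circ\sigma'$, with triple $(\ell+\ell',\,s+s'+d\ell',\,d+d')$. Filling it with a tree is the same, except that the last entry is $0$.
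\end{itemize}
The next lemma is the classical balancing argument~\cite{Bre74,Ruz80}. We include the short proof.

\begin{lemma}\label{l:balance}
Every tree or context of size $\ell$ is the value of an expression in these operations of depth at most $6\lfloor\log_2\ell\rfloor+2$.
\end{lemma}

\begin{proof}
For $\ell=1$, depth $2$ suffices. Let $\ell\geq2$, and suppose that depth $\Delta$ suffices for sizes up to $\ell/2$. In a tree of size in $(\ell/2,\ell]$, take a deepest node with more than $\ell/2$ letters below it. This presents the tree as $\sigma\circ(\mathit{step}(t_1)\circ t_2)$, where $\sigma,t_1,t_2$ have size at most $\ell/2$. So depth $\Delta+3$ suffices for trees. In a context of size $\ell$, walk from the root to the hole until the subtrees passed contain more than $\ell/2$ letters. This presents the context as $\sigma_1\circ(\mathit{step}(t)\circ\sigma_2)$, where $\sigma_1,\sigma_2$ have size at most $\ell/2$ and $t$ has size at most $\ell$. So depth $\Delta+6$ suffices. Empty factors are omitted throughout.
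\end{proof}

\begin{lemma}\label{l:compute}
The number $\mu$ can be computed in polynomial space. For $0<\varepsilon\leq1$, a number in $[\mu,(1+\varepsilon)\mu]$ can be computed in time polynomial in the size of $G$ and $1/\varepsilon$.
\end{lemma}

\begin{proof}
Let $\Delta=6\lfloor\log_2N\rfloor+2=O(n+\log C)$, and let $R_i$ be the set of summaries of expressions of depth at most $i$. By Lemmas~\ref{l:short} and~\ref{l:balance}, $\mu$ is the least ratio $s/\ell$ among the summaries in $R_\Delta$ of trees from $S$ and of flat loops. Every triple in $R_\Delta$ satisfies $\ell\leq2^\Delta$, $d\leq\ell C$ and $s\leq\ell(\ell+1)C$, so it has polynomial bit length.

\Paragraph{Polynomial space} To test membership in $R_i$, enumerate all operations and all operands within these bounds, and test the operands recursively for membership in $R_{i-1}$. The recursion has depth $\Delta$ and each call uses polynomial space. Enumerating all candidate summaries then gives $\mu$.

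\Paragraph{Approximation} We may assume that $1/\varepsilon$ is an integer. Let $\eta=\varepsilon/(6\Delta)$. After each operation, round every non-zero entry up to a power of $1+\eta$. The rounded triple $(\tilde\ell,\tilde s,\tilde d)$ of an expression of depth at most $i$ satisfies
\[
\ell\leq\tilde\ell\leq(1+\eta)^i\ell,\qquad d\leq\tilde d\leq(1+\eta)^id,\qquad s\leq\tilde s\leq(1+\eta)^{2i}s.
\]
This follows by induction, because all terms are non-negative and the only product of two entries is a shift times a size. In particular $\tilde d=0$ if and only if $d=0$, so flat loops are recognised exactly.

Each rounded entry takes $O((\Delta+\log C)/\eta)$ possible values. Hence the sets of all rounded summaries of depths $1,\dots,\Delta$ can be computed one after another in polynomial time. The least ratio $\tilde s/\tilde\ell$ over trees from $S$ and flat loops lies between $(1+\eta)^{-\Delta}\mu$ and $(1+\eta)^{2\Delta}\mu$. We return this ratio multiplied by $(1+\eta)^\Delta$, which is correct since $(1+\eta)^{3\Delta}\leq e^{\varepsilon/2}\leq1+\varepsilon$.
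\end{proof}

For small prices we use the following result from~\cite[Section~5.1]{MO17}. Given an ordinary context-free grammar whose letters have rational costs written in binary, the infimum of the total costs of its words is computable in polynomial time.

\begin{lemma}\label{l:pseudo}
The number $\mu$ can be computed in time polynomial in the size of $G$ and $C$.
\end{lemma}

\begin{proof}
We first test whether $\mu<\lambda$ for a rational $\lambda\in(0,nC]$ given in binary. If so, take a smallest tree from $S$ with negative excess over $\lambda$. It has no loop rooted at level $\lambda$ or higher, since removing such a loop deletes only letters that are at least $\lambda$ and increases no other letter. Its levels are therefore at most $\lambda+nC\leq2nC$.

Trees with such levels are generated by an ordinary grammar with non-terminals $(X,h)$ for $0\leq h\leq2nC$. Give a leaf of weight $a$ at level $h$ the cost $a+h-\lambda$. The quoted result decides whether some word has negative cost, that is, whether $\mu<\lambda$.

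Binary search with this test confines $\mu$ to an interval shorter than $N^{-2}$. By Lemma~\ref{l:short}, $\mu$ is the only fraction with denominator at most $N$ in this interval, and continued fractions recover it in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Theorem~\ref{t:reduction} detects infinite values and gives attainment. If the prices are non-negative, apply Lemmas~\ref{l:short}, \ref{l:compute} and~\ref{l:pseudo} to each $G_i$. In general, first add to all weights a constant of at most $|\aut|^{O(1)}\|\cost\|$ that makes them non-negative, and subtract it from the answer. The least averages being approximated are at most $|\aut|^{O(1)}\|\cost\|$, so relative error $\varepsilon/|\aut|^{O(1)}$ gives additive error $\varepsilon\|\cost\|$.
\end{proof}

\section{From Quantified Formulas to Average Stack Cost}\label{s:lower}

We reduce from the truth of quantified Boolean formulas in prenex conjunctive normal form, which is $\PSPACE$-complete~\cite{SM73}. An assignment will be stored in the bits of the level $h$. The automaton cannot read these bits, but the cheapest way to continue depends on them. That dependence is always concave in $h$, being a minimum of affine functions. We therefore first build a suitable non-concave function, and then subtract a parabola from it.

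\subsection{Programs}

A \emph{program} is a finite sequence of functions $\N\to\Q$. Each of them is defined from earlier functions $g,g'$ by one of the following instructions:
\begin{align*}
&\text{(P1)}\ \ (h-L)^2, &&\text{(P2)}\ \ g(h)+\theta, &&\text{(P3)}\ \ \min(g(h),g'(h)),\\
&\text{(P4)}\ \ \tfrac12(g(h)+g'(h)), &&\text{(P5)}\ \ \min_{h'>h}\bigl(g(h')+\gamma(h'-h)\bigr), &&\text{(P6)}\ \ g(h+D).
\end{align*}
Here $L,D\in\N$ and $\theta,\gamma\in\Q$ are written in binary, and $\gamma>0$. All these functions are bounded from below, so the minimum in (P5) exists. Note that $i$ uses of (P4) produce $2^{-i}g+(1-2^{-i})g'$.

\begin{lemma}\label{l:qbf}
Given a quantified Boolean formula $\Phi$, one can construct in polynomial time a program whose last function $g$ has $g(0)<0$ if $\Phi$ is true, and $g(0)>0$ if $\Phi$ is false. The program can be chosen to avoid (P6), or alternatively to avoid (P5).
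\end{lemma}

\begin{proof}
Let $\Phi=Q_1x_1\cdots Q_mx_m\,\psi$. By repeating clauses, assume that $\psi$ consists of $2^k$ non-empty clauses. Put $B=2^{m+k+3}$, $R=B^m$ and $D_j=B^{m-j}$. The \emph{code} of an assignment to $x_1,\dots,x_j$ is $\sum_{i\leq j}x_iD_i$.

\Paragraph{Grids} For a power of two $D\leq R$, let $\grid_D=\{0,D,2D,\dots,R\}$. Let $p_D(h)$ be the squared distance from $h$ to $\grid_D$. For $D\geq2$, let $q_D(h)$ be the squared distance from $h$ to $\grid_{D/2}\setminus\grid_D$. Then
\[
p_R=\min(h^2,(h-R)^2),\quad q_R=(h-\tfrac R2)^2,\quad p_{D/2}=\min(p_D,q_D),\quad q_{D/2}=\frac{p_D+q_D}2-\frac{D^2}{16}.
\]
To check the last identity, where $D\geq4$, take an interval between consecutive points of $\grid_{D/2}$ that contains $h$, or the last such interval if $h>R$. Its two endpoints realise $p_D(h)$ and $q_D(h)$. Its midpoint realises $q_{D/2}(h)$ and lies at distance $D/4$ from both endpoints. Thus all these functions take $O(\log R)$ instructions. The function $p_1$ vanishes on $\{0,\dots,R\}$.

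\Paragraph{Clauses} Assign to the literals $x_j$ and $\neg x_j$, respectively, the non-negative functions
\[
D_j^{-2}q_{2D_j}+(1-D_j^{-2})p_1\qquad\text{and}\qquad D_j^{-2}p_{2D_j}+(1-D_j^{-2})p_1 .
\]
The code of a full assignment is congruent to $(x_j+\delta)D_j$ modulo $2D_j$, for some $0\leq\delta\leq2/B$. At this code, the function of a literal over $x_j$ equals $\delta^2\leq4/B^2$ if the literal is true, and $(1-\delta)^2\in[\frac14,1]$ if it is false. Take the minimum within each clause, and let $g_m$ be the average over all clauses. Then $g_m\geq0$ on $\N$. At the code of a full assignment, $g_m$ is at most $4/B^2$ if $\psi$ holds, and lies in $[2^{-k-2},1]$ otherwise.

\Paragraph{Quantifiers} We define $g_{m-1},\dots,g_0$ while maintaining the invariant
\begin{center}
$g_j\geq-\frac14$ on $\N$,\qquad $g_j\geq0$ on $\grid_{D_j}$,\qquad $g_j\leq1$ on codes of assignments to $x_1,\dots,x_j$.
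\end{center}
Given $g_j$, write $D=D_j$ and put
\[
f=\tfrac14g_j+\tfrac34p_D,\qquad f'(h)=\min_{h'>h}\Bigl(f(h')+\frac{h'-h}{4D}\Bigr)-\frac14 .
\]
Let $g_{j-1}=\min(f,f')$ if $Q_j=\exists$, and $g_{j-1}=\frac12(f+f')$ if $Q_j=\forall$.

On $\grid_D$ we have $f=\frac14g_j\geq0$, and elsewhere $f\geq\frac12$. Hence $f'\geq-\frac14$ everywhere. Now let $h\in\grid_D$. If $h'\notin\grid_D$ or $h'\geq h+2D$, then $h'$ offers a value of at least $\frac14$ for $f'(h)$. The only other possible choice is $h'=h+D\in\grid_D$, which offers $\frac14g_j(h+D)\geq0$. So $f'\geq0$ on $\grid_D$.

If $h$ is the code of an assignment to $x_1,\dots,x_{j-1}$, then $h$ and $h+D$ are the codes of its two extensions. In particular $g_j(h+D)\leq1$, and so
\begin{equation}\label{e:children}
f(h)=\tfrac14g_j(h),\qquad f'(h)=\tfrac14g_j(h+D).
\end{equation}
This establishes the invariant for $g_{j-1}$. To avoid (P5), define $f'(h)=f(h+D)$ instead. Then $f'\geq0$ everywhere and~\eqref{e:children} still holds.

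By~\eqref{e:children}, $4^mg_0(0)$ is obtained from the values of $g_m$ at full assignments by taking minima at existential variables and averages at universal ones. If $\Phi$ is true, it is at most $4/B^2<1/B$. If $\Phi$ is false, it is at least $2^{-m}2^{-k-2}=2/B$. So $g=g_0-4^{-m}/B$ is as required.
\end{proof}

\subsection{From programs to grammars}

A shift grammar is \emph{ordered} if its non-terminals are linearly ordered and every binary rule has the form $X\to Y\,Z[e]$, where $Y<X$, $e\geq0$, and either $Z<X$, or $Z=X$ and $e=1$. It is \emph{acyclic} if $Z<X$ always holds.

\begin{lemma}\label{l:represent}
Given a program with last function $g$, one can construct in polynomial time an ordered grammar $G$ and positive integers $W,\kappa$ with
\[
\min\{\tot(w)\mid w\in\lang(G)\}=Wg(0)+\kappa.
\]
If the program avoids (P6), all shifts are $0$ or $1$. If it avoids (P5), then $G$ is acyclic and its weights are non-negative.
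\end{lemma}

\begin{proof}
Let $F_X(h)=\inf\{\tot(w+h)\mid w\in\lang(X)\}$. We say that $X$ \emph{represents} $g$ with integer parameters $(W,\tau,\kappa)$ if
\[
F_X(h)=W\bigl(g(h)-h^2\bigr)+\tau h+\kappa\qquad\text{for all }h\in\N .
\]
Let $W_0$ be a common denominator of all constants in the program. Every $W$ will be $W_0$ times a power of two. A \emph{$(t,s)$-block}, for $t\geq1$, is a non-terminal that generates only the word of $t-1$ zeros followed by the letter $s$. By repeated doubling, it needs $O(1+\log t)$ rules with zero shifts.

If $Y$ represents $g$, then $YY$ represents $g$ with doubled parameters. Appending a $(t,s)$-block to $Y$ adds $(0,t,s)$ to its parameters. So two representations can be given equal parameters: first equalise $W$ by doubling, and then append to both of them blocks with $s\geq0$, raising $\tau$ to the larger value plus one and $\kappa$ to the larger value.

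We now treat the instructions. Let $Y$ and $Y'$ represent $g$ and $g'$ with parameters $(W,\tau,\kappa)$.
\begin{itemize}
\item[(P1)] The non-terminal $\underline0$ represents $(h-L)^2$ with parameters $(W_0,\,2W_0L+1,\,-W_0L^2)$.
\item[(P2)] $Y$ itself represents $g+\theta$ with parameters $(W,\tau,\kappa-W\theta)$.
\item[(P3)] The rules $X\to YY$ and $X\to Y'Y'$ represent the minimum with parameters $(2W,2\tau,2\kappa)$.
\item[(P4)] The rule $X\to YY'$ represents the average with parameters $(2W,2\tau,2\kappa)$.
\item[(P5)] Let $J$ be a $(2W,\,W-\tau+W\gamma)$-block, and add $X\to J\,X[1]$ and $X\to J\,Y[1]$. Since $F_J(i)=W((i+1)^2-i^2)-\tau+W\gamma$, for $h'>h$ we have
\[
\sum_{i=h}^{h'-1}F_J(i)+F_Y(h')=W\bigl(g(h')+\gamma(h'-h)-h^2\bigr)+\tau h+\kappa .
\]
The minimum of the left side over $h'>h$ is $F_X(h)$. So $X$ represents the new function with parameters $(W,\tau,\kappa)$.
\item[(P6)] The rule $X\to\underline0\;Y[D]$ represents $g(h+D)$ with parameters $(W,\,\tau+1-2WD,\,\kappa+\tau D-WD^2)$.
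\end{itemize}
Each instruction at most doubles the largest $W$, and adds at most an exponential amount to the largest values of $|\tau|/W$ and $|\kappa|/W$. So all numbers have polynomial bit length, and the grammar has polynomial size. Recursion and negative weights arise only from (P5). At the end, append a block to make $\kappa$ positive, and evaluate at $h=0$. The infimum is a minimum, as it is a finite infimum of integers.
\end{proof}

\subsection{From grammars to automata}

\begin{proof}[Proof of Theorem~\ref{t:complete}]
By Theorem~\ref{t:upper}(1), the optimal value $v$ is computable in polynomial space and is attained when finite. The answer is therefore positive exactly when $v\bowtie\lambda$, which gives membership in $\PSPACE$.

\Paragraph{Overview of hardness} From $\Phi$ we construct an automaton with all states accepting. If $\Phi$ is true, some run has $\SASC(\pi)<\lambda$. If $\Phi$ is false, every run has $\IASC(\pi)>\lambda$. This covers both problems and both relations. The automaton repeatedly traverses derivation trees of an ordered grammar with $n$ non-terminals. At each leaf it waits for so long that all other steps become negligible.

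\Paragraph{Delays} A \emph{delay} of order $0$ is one step that leaves the stack unchanged. A delay of order $i+1$ pushes $\alpha$, runs a delay of order $i$, replaces $\alpha$ by $\beta$, runs a delay of order $i$ again, and pops $\beta$. A delay of order $r$ needs $O(r)$ states, because on return the top symbol tells which of the two calls has ended. Its length $T_r$ satisfies $T_0=1$ and $T_{i+1}=2T_i+3$. We write $T=T_r\geq2^r$, for an order $r$ to be chosen later.

\Paragraph{Rounds} A \emph{round} starts with the stack $\bot$ and processes $S$. To process $X$, the automaton guesses a rule.
\begin{itemize}
\item For $X\to Y\,Z[e]$, it pushes a \emph{frame} that records $(Z,e)$, and processes $Y$.
\item For $X\to a$, it pushes a \emph{padding}, runs a delay of order $r$, and pops the padding. Then it pops \emph{counter symbols} until it sees a frame or $\bot$. On a frame $(Z,e)$, it pops the frame, pushes a counter symbol for $e$ if $e>0$, and processes $Z$. On $\bot$, the round ends and the next one begins.
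\end{itemize}
When a node is processed, the counter symbols on the stack record the non-zero shifts on the path to it. There are at most $n$ frames, since the grammar is ordered. In both implementations below, a round that derives $w$ spends at most $M|w|$ steps of its traversal outside delays, where $M=O(n^2)$ does not depend on $r$.

\Paragraph{Case (a): the grammar} Apply Lemmas~\ref{l:qbf} and~\ref{l:represent} without (P6), and append the letter $-\kappa$ to all words. The least sum of a word is now negative if $\Phi$ is true, and positive otherwise. Let the integer $\lambda_0\geq1$ bound the absolute values of the weights, and let $H=2\lambda_0$. Add $\lambda_0$ to every weight. Then replace every weight $a\in[0,H]$ by $O(\log H)$ rules that generate $a$ letters $H$ followed by $H-a$ zeros. This last step changes no averages.

The resulting grammar $G$ is ordered, with weights in $\{0,H\}$ and shifts in $\{0,1\}$. It has no flat loops. So Lemma~\ref{l:short}, applied after grounding, shows that $\mu(G)$ is attained by a tree of size at most $N$, where $N$ has polynomial bit length. Consequently,
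\begin{equation}\label{e:gap}
\mu(G)\leq\lambda_0-\tfrac1N\ \text{ if $\Phi$ is true},\qquad \mu(G)\geq\lambda_0+\tfrac1N\ \text{ if $\Phi$ is false}.
\end{equation}

\Paragraph{Case (a): the automaton} Let $\Gamma=\{\alpha,\beta\}$ with $\cost(\alpha)=1$ and $\cost(\beta)=H$. The counter symbol is $\alpha$. The frames are the words $\alpha^i\beta\alpha^{2n-i}\beta$ for $0\leq i<2n$. They can be decoded from the top, and they all have cost $\varphi=2n+2H$. The control state stores the current number $d$ of frames. The padding consists of $n-d$ dummy frames, followed by $\beta$ if $a=H$. Thus, at a leaf that produces the letter $t$, the stack below the symbols of the delay costs exactly $t+n\varphi$.

Let $\Omega_r$ be the total cost of the delay's own symbols over the $T$ configurations from which it takes a step. We have $\Omega_0=0$ and $\Omega_{i+1}=2\Omega_i+(T_i+1)(1+H)$, so $\Omega_r$ is computable in polynomial time. Also $\Omega_r/T\leq rH$. Choose $r$ of polynomial magnitude, and then $\lambda$, so that
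\[
2^r>2NM\bigl(\lambda_0+n\varphi+(r+1)H+N\bigr),\qquad \lambda=\lambda_0+n\varphi+\Omega_r/T .
\]
In a round that derives $w$, the delays contribute exactly $T\cdot\ex_{\lambda_0}(w)$ to the excess over $\lambda$.

Suppose that $\Phi$ is true, and take an optimal tree of size at most $N$, with word $w$. Its levels are at most $N$, so steps outside delays cost at most $N+n\varphi+H$. By~\eqref{e:gap}, the excess of its round is at most
\[
-T|w|/N+M|w|(N+n\varphi+H)<0.
\]
Repeating this round forever gives $\SASC(\pi)<\lambda$.

Suppose that $\Phi$ is false. By~\eqref{e:gap}, every complete round has excess at least $T|w|/N-\lambda M|w|\geq T|w|/(2N)$, and its length is at most $2T|w|$. Its average is therefore at least $\lambda'=\lambda+1/(4N)$.

It remains to handle incomplete rounds. A round never repeats a configuration. Otherwise it could continue forever with a bounded stack, and so traverse an infinite binary tree with bounded levels. This is impossible, since along every edge the non-terminal decreases or the level increases. Both prices are positive, so only finitely many configurations cost less than $\lambda'$. Hence $\ex_{\lambda'}$ is bounded from below on prefixes of rounds, and thus on prefixes of runs. This includes runs whose last round never ends. Every run therefore has $\IASC(\pi)\geq\lambda'>\lambda$.

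\Paragraph{Case (b)} Apply Lemmas~\ref{l:qbf} and~\ref{l:represent} without (P5). We obtain an acyclic grammar with weights and shifts in some interval $[0,C]$, where $C\geq1$. The least sum of its words is at most $\kappa-1$ if $\Phi$ is true, and at least $\kappa+1$ otherwise.

This time $\alpha$ and $\beta$ have price $0$, and each frame is a fresh symbol of price $0$. The counter symbol for $e$ is a fresh symbol of price $Te$, and the padding for $a$ is a fresh symbol of price $Ta$. At the end of each round, the automaton waits for exactly $T^2\kappa$ further steps at cost $0$. Since $T_0=1$ and $T_{i+1}\leq5T_i$, this wait can be assembled from polynomially many delays.

Words have at most $2^n$ letters, and stacks cost at most $TnC$. So the excess over $1$ of a round that derives $w$ differs from $T^2(\tot(w)-\kappa)$ by at most $T2^n(1+MnC)$. Choose $r$ so that $T>2^n(1+MnC)$. If $\Phi$ is true, some round has average below $1$, and we repeat it forever. If $\Phi$ is false, each of the finitely many possible rounds has average above $1$, so every run has $\IASC(\pi)>1$.
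\end{proof}

\end{document}
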